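# A short proof of the sharp variational Stein–Wainger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the variation-norm and jump inequalities of Guo, Roos and Yung for singular integrals modulated by $e^{iu|t|^\alpha}$, in their full range. Plancherel's theorem in the parameter $u$ replaces the square function and restriction estimates of the earlier proofs. One application of van der Corput's lemma replaces local smoothing. The argument covers every $\alpha>0$, except $\alpha=n=1$. We also show that the variation-norm estimate fails at the endpoint $r=p'/n$.

## 1. Introduction

Let $K(t)=\Omega(t/|t|)|t|^{-n}$ on $\mathbb R^n$, where $\Omega$ is real and smooth on $S^{n-1}$ and $\int\Omega\,d\sigma=0$. (For $n=1$, $\sigma$ is counting measure.) For Schwartz functions $f$ put
$$
H^{(u)}f(x)=\mathrm{p.v.}\int_{\mathbb R^n} f(x-t)\,e^{iu|t|^\alpha}K(t)\,dt,\qquad u\in\mathbb R .
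$$
For a function $F$ on a subset of $\mathbb R$, let
$$
V^r(F)=\sup_{u_0<\dots<u_N}\Big(\sum_{a=1}^N|F(u_a)-F(u_{a-1})|^r\Big)^{1/r}.
$$
Let $N_\lambda(F)$ be the supremum of those $N$ for which there are $s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N$ with $|F(t_a)-F(s_a)|>\lambda$ for all $a$. Requiring $t_a<s_{a+1}$, as in [GRY], can only decrease $N_\lambda$.

**Theorem 1.** *Let $n\ge1$ and $\alpha>0$, with $\alpha\ne1$ if $n=1$.*

*(a) If $1<p<\infty$, $2<r<\infty$ and $r>p'/n$, then*
$$\big\|V^r(H^{(u)}f:u\in\mathbb R)\big\|_p\lesssim\|f\|_p .$$

*(b) If $n\ge2$ and $\frac{2n}{2n-1}<p<\infty$, then*
$$\sup_{\lambda>0}\big\|\lambda\,N_\lambda(H^{(u)}f:u\in\mathbb R)^{1/2}\big\|_p\lesssim\|f\|_p .$$

Implicit constants may depend on $n,\alpha,\Omega$, the exponents and the fixed cutoff functions.

### Previous results

The corresponding maximal estimate goes back to Stein and Wainger [SW]. For $\alpha>1$, Theorem 1 is the main theorem of Guo, Roos and Yung [GRY, Theorem 1.1]. They also showed that (a) fails for $r<p'/n$.

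Wan [W] gave a second proof for $n\ge2$. It covers a class of radial phases that includes $|t|^\alpha$ for all positive $\alpha\neq 1$. For these power phases he also proved a restricted weak type bound at $r=p'/n>2$.

### What is new

The main contribution is the proof. Its ingredients compare with the earlier ones as follows.

| Step | [GRY] | [W], $n\ge2$ | This paper |
|---|---|---|---|
| Large $p$ | Lee–Rogers–Seeger square function estimate [LRS] | Stein–Tomas restriction theorem | Plancherel in $u$ |
| Gain for $n=1$ | Local smoothing | Not treated | Van der Corput's lemma |
| Summing scales | Vector-valued form of Seeger's multiplier theorem [Se] | Square function estimate derived from [Se] | Littlewood–Paley inequality |
| Long jumps of the oscillatory part | Separate argument | Separate argument | Same bound as for short jumps |
| Stein–Wainger theorem | Used | Not used | Not used |

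The simplification comes from two observations. First, the phase is radial, so $u\mapsto H^{(u)}f(x)$ is a one-dimensional Fourier transform of spherical means of $f$ about $x$. Plancherel's theorem therefore gives a square function bound at each point $x$. Second, this bound is weaker than that of [LRS], but it suffices, because the theorem needs only some power decay for the dyadic pieces.

There are two by-products. The cases $n=1$, $0<\alpha<1$ and $n\ge2$, $\alpha=1$ of Theorem 1 are not covered by the theorems of [GRY] and [W]. Those theorems also leave open whether (a) holds at $r=p'/n$, and Section 5 shows that it does not. We do not treat Wan's more general phases or his restricted weak type bound.

The individual devices are classical. The dyadic decomposition follows [SW] and [GRY], and the $TT^*$ argument is a special case of the method of [SW]. Interpolation with an $L^2$ bound for $p<2$ is also used in [W]. Section 3 follows Duoandikoetxea and Rubio de Francia [DR]. Plancherel's theorem in a parameter is familiar from Kato smoothing and from the work of Kaneko and Sunouchi [KS].

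### Results used

For a kernel $\Psi$ write $\Psi_j(x)=2^{-jn}\Psi(2^{-j}x)$. Let $M$ be the Hardy–Littlewood maximal operator, and let $T=H^{(0)}$. We use the following textbook facts, in which $1<p<\infty$.

* $T$ and $M$ are bounded on $L^p$, and $\widehat K$ is bounded. The Fefferman–Stein inequality says that $M$ is bounded on $L^p(\ell^2)$ [St, Ch. II].
* The Riesz–Thorin theorem holds for mixed norms [BP].
* $|\widehat{\Omega\sigma}(\xi)|\lesssim|\xi|^{-(n-1)/2}$ [St, Ch. VIII, §3].
* Van der Corput's lemma: if $\phi$ is real and $|\phi''|\ge\mu$ on an interval $J$, then $|\int_J e^{i\phi}a|\lesssim\mu^{-1/2}(\sup_J|a|+\int_J|a'|)$ [St, Ch. VIII, §1].
* The Littlewood–Paley inequality [G, Theorem 6.1.2]: if $\int\Psi=0$ and $|\Psi(x)|+|\nabla\Psi(x)|\lesssim(1+|x|)^{-n-1}$, then
$$\Big\|\Big(\sum_{j\in\mathbb Z}|\Psi_j*f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p. \tag{LP}$$

The only other input is Lépingle's inequality, in its standard form for approximate identities [JSW, Theorem 1.1 and Lemma 2.1]. Fix a smooth $\Phi\ge0$ supported in the unit ball, with $\int\Phi=1$. Then for $1<p<\infty$, $r>2$ and $g\in L^p$,
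$$
\big\|V^r(\Phi_j*g:j\in\mathbb Z)\big\|_p+\sup_{\lambda>0}\big\|\lambda N_\lambda(\Phi_j*g:j\in\mathbb Z)^{1/2}\big\|_p\lesssim\|g\|_p. \tag{L}
$$
This statement involves no oscillation, and [GRY] uses it as well.

## 2. The dyadic pieces

Fix a smooth complex-valued function $b$ supported in $[1/2,2]$. Put $k(t)=b(|t|)K(t)$ and
$$
A_jf(x,v)=\int f(x-2^jt)\,e^{iv|t|^\alpha}k(t)\,dt,\qquad j\in\mathbb Z .
$$
Let $I_0=[0,2^\alpha)$, and let $I_\ell=[2^{\ell\alpha},2^{(\ell+1)\alpha})$ for $\ell\ge1$. In this section and the next we fix $\ell\ge0$ and write $I=I_\ell$ and $R=2^{\ell\alpha}$. All constants are independent of $\ell$.

Let $B(p,r)$ be the best constant in the inequality
$$
\Big\|\Big(\sum_j\|A_jf_j(x,\cdot)\|_{L^r(I)}^2\Big)^{1/2}\Big\|_{L^p(dx)}\le B(p,r)\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p ,
$$
where $(f_j)$ is an arbitrary sequence of functions.

**Lemma 2.**

*(i) $B(p,r)\lesssim R^{1/r}$ for $1<p<\infty$ and $2\le r\le\infty$.*

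*(ii) $B(p,2)\lesssim1$ for $2\le p<\infty$.*

*(iii) $B(2,2)\lesssim R^{-(n-1)/2}$.*

*(iv) $B(2,\infty)\lesssim R^{-1/4}$ if $n=1$.*

*Proof.* **(i)** We have $|A_jf(x,v)|\lesssim Mf(x)$ and $|I|\lesssim R$. Apply the Fefferman–Stein inequality.

For $\ell=0$, (i) implies the other three statements. So we now assume $\ell\ge1$, in which case $v\simeq R$ on $I$.

**(ii)** Let $S_\rho f(x)=\int f(x-\rho\theta)\Omega(\theta)\,d\sigma(\theta)$. In polar coordinates,
$$
A_jf(x,v)=\int_{1/2}^2 e^{iv\rho^\alpha}\,b(\rho)\,S_{2^j\rho}f(x)\,\frac{d\rho}\rho .
$$
After the substitution $s=\rho^\alpha$, this is a Fourier transform in $s$, evaluated at $v$. For every locally square integrable $f$, Plancherel's theorem gives
$$
\int_{\mathbb R}|A_jf(x,v)|^2\,dv=\frac{2\pi}\alpha\int_{1/2}^2\big|b(\rho)\,S_{2^j\rho}f(x)\big|^2\,\frac{d\rho}{\rho^{1+\alpha}} . \tag{1}
$$
By Cauchy–Schwarz on the sphere, the right side is $\lesssim\int_{|t|\le2}|f(x-2^jt)|^2dt$. Hence, for every $w\ge0$,
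$$
\int\sum_j\|A_jf_j(x,\cdot)\|_{L^2(I)}^2\,w(x)\,dx\lesssim\int\sum_j|f_j|^2\,Mw .
$$
Take the supremum over $w$ in the unit ball of $L^{(p/2)'}$. Since $(p/2)'>1$, $M$ is bounded on this space, and (ii) follows from Hölder's inequality.

**(iii)** The operator $f\mapsto A_jf(\cdot,v)$ has Fourier multiplier $m(2^j\xi,v)$, where
$$m(\xi,v)=\int e^{i(v|t|^\alpha-t\cdot\xi)}k(t)\,dt .$$
By Plancherel's theorem in $x$, it suffices to show that $\int_I|m(\xi,v)|^2dv\lesssim R^{-(n-1)}$ uniformly in $\xi$.

Let $c>0$ be small. If $|\xi|\le cR$, then on the support of $k$ the phase has gradient of size $\gtrsim R$, and each of its derivatives is $O(R)$. Repeated integration by parts gives $|m(\xi,v)|\lesssim R^{-n}$, which is enough.

If $|\xi|>cR$, apply (1) with $j=0$, $x=0$ and $f(y)=e^{iy\cdot\xi}$. This gives
$$
\int_{\mathbb R}|m(\xi,v)|^2dv\lesssim\int_{1/2}^2|\widehat{\Omega\sigma}(\rho\xi)|^2d\rho\lesssim R^{-(n-1)} .
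$$

**(iv)** Since $p=2$, we may treat each $j$ separately, and by scaling we may take $j=0$. No cancellation of $k$ will be used. So, after splitting $k$ into two parts and reflecting one of them, we may assume that $\operatorname{supp}k\subset[1/2,2]$.

It suffices to bound $Uf(x)=A_0f(x,v(x))$ on $L^2$, uniformly over measurable functions $v:\mathbb R\to I$. The kernel of $UU^*$ at $(x+h,x)$ is
$$
\int e^{i(v_1(t+h)^\alpha-v_2t^\alpha)}\,k(t+h)\overline{k(t)}\,dt,\qquad v_1=v(x+h),\quad v_2=v(x).
$$
The integral is over the interval on which $t$ and $t+h$ both lie in $[1/2,2]$. In particular, it vanishes for $|h|>2$.

Substitute $s=t^\alpha$ again. The phase becomes $\phi(s)=v_1(s^{1/\alpha}+h)^\alpha-v_2s$, and
$$
\phi'(s)=v_1\Big(1+\frac ht\Big)^{\alpha-1}-v_2,\qquad
\phi''(s)=-\frac{\alpha-1}{\alpha}\,v_1h\,(t+h)^{\alpha-2}\,t^{1-2\alpha}.
$$
Since $\alpha\ne1$, we have $|\phi''|\gtrsim R|h|$. The new amplitude and its derivative are $O(1)$. By van der Corput's lemma, the kernel is
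$$\lesssim (R|h|)^{-1/2}\,\mathbf 1_{|h|\le2}.$$
Young's inequality gives $\|UU^*\|\lesssim R^{-1/2}$, so $\|U\|\lesssim R^{-1/4}$. ∎

Call $(p,r)$ **admissible** if it is as in Theorem 1(a), or if $r=2$ and $n,p$ are as in Theorem 1(b). Below, $\delta$ denotes a positive number that is independent of $\ell$ and may change from line to line.

**Lemma 3.** *If $(p,r)$ is admissible, then $B(p,r)\lesssim R^{-\delta}$.*

*Proof.* Let $\frac{2n}{2n-1}<p_0<\infty$ and $1<p_1<\infty$. We claim that
$$
\begin{aligned}
n\ge2:&\qquad B(p_0,2)\lesssim R^{-\delta},&&B(p_1,\infty)\lesssim1;\\
n=1:&\qquad B(p_0,2)\lesssim1,&&B(p_1,\infty)\lesssim R^{-\delta}.
\end{aligned}\tag{2}
$$
For $n=1$, the first bound is (ii). The second follows by interpolating (iv) with the case $r=\infty$ of (i).

For $n\ge2$, the second bound is (i). If $p_0\ge2$, the first follows by interpolating (iii) with (ii). If $p_0<2$, interpolate (iii) with the bound $B(q,2)\lesssim R^{1/2}$ from (i), taking $q$ close to $1$. For any $\varepsilon>0$ this gives
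$$B(p_0,2)\lesssim R^{\frac12-\frac n{p_0'}+\varepsilon}.$$
The exponent is negative for small $\varepsilon$, because $p_0'<2n$. This proves (2), which includes the case $r=2$ of the lemma.

Now let $r>2$ and put $\theta=2/r$. As $1/p_0'$ ranges over $(\frac1{2n},1)$ and $1/p_1'$ ranges over $(0,1)$, the number $\theta/p_0'+(1-\theta)/p_1'$ takes every value in $(\frac1{nr},1)$. Since $r>p'/n$, we can make it equal to $1/p'$. Interpolation then gives
$$B(p,r)\le B(p_0,2)^\theta B(p_1,\infty)^{1-\theta}\lesssim R^{-\delta}.\qquad∎$$

## 3. Summing over scales

Define
$$G_\ell f(x)=\Big(\sum_{j}\|A_jf(x,\cdot)\|_{L^r(I_\ell)}^2\Big)^{1/2}.$$

**Proposition 4.** *If $(p,r)$ is admissible, then $\|G_\ell f\|_p\lesssim2^{-\delta\ell}\|f\|_p$ for all $\ell\ge0$.*

*Proof.* Choose a Schwartz function $\psi$ such that $\widehat\psi\ge0$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_{m\in\mathbb Z}\widehat\psi(2^m\xi)^2=1$ for $\xi\neq0$. For each $j$ we have $f=\sum_m\psi_{j+m}*\psi_{j+m}*f$, with uniform convergence. Therefore $\|G_\ell f\|_p\le\sum_mX_m$, where
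$$
X_m=\Big\|\Big(\sum_j\|A_j(\psi_{j+m}*\psi_{j+m}*f)\|_{L^r(I)}^2\Big)^{1/2}\Big\|_p .
$$
Lemma 3 and (LP) give $X_m\lesssim R^{-\delta}\|f\|_p$.

For large $|m|$ we use a crude bound instead. Fix $v\in I$ and let $\kappa(t)=e^{iv|t|^\alpha}k(t)$. This kernel is supported in $|t|\le2$ and satisfies $|\kappa|\lesssim1$ and $|\nabla\kappa|\lesssim R$. Also $\int\kappa=0$, because $\kappa$ is a radial function times $K$.

For $m\ge0$, the cancellation of $\kappa$ gives
$$
|\kappa*\psi_m(x)|\le\int|\kappa(t)|\,|\psi_m(x-t)-\psi_m(x)|\,dt\lesssim2^{-m}\,\frac{2^{-mn}}{(1+2^{-m}|x|)^{n+1}} .
$$
For $m<0$, use $\int\psi=0$ and note that $\kappa(x-y)-\kappa(x)$ vanishes unless $|y|\ge|x|-2$. This gives
$$
|\kappa*\psi_m(x)|\lesssim R\int_{|y|\ge|x|-2}|y|\,|\psi_m(y)|\,dy\lesssim\frac{R\,2^{m}}{(1+|x|)^{n+1}} .
$$
Since $A_j(\psi_{j+m}*g)(\cdot,v)=(\kappa*\psi_m)_j*g$, in both cases
$$|A_j(\psi_{j+m}*g)(x,v)|\lesssim R\,2^{-|m|}Mg(x).$$
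Take $g=\psi_{j+m}*f$. The Fefferman–Stein inequality, (LP) and $|I|^{1/r}\lesssim R$ give $X_m\lesssim R^22^{-|m|}\|f\|_p$. Combining the two bounds,
$$
\|G_\ell f\|_p\lesssim\sum_m\min\big(R^{-\delta},R^22^{-|m|}\big)\|f\|_p\lesssim R^{-\delta}\log(2R)\,\|f\|_p .
$$
As $R=2^{\ell\alpha}$, this proves the proposition. ∎

The derivative $\widetilde A_j=\partial_vA_j$ has the same form as $A_j$, with $b(\rho)$ replaced by $i\rho^\alpha b(\rho)$. So Proposition 4 also holds for the corresponding square function $\widetilde G_\ell$.

## 4. Proof of Theorem 1

Fix an admissible pair $(p,r)$. We use one elementary inequality. Suppose that $(0,\infty)$ is partitioned into intervals $J$, on each of which $F$ is $C^1$. Then
$$
V^r(F)\le2\Big(\sum_J\|F\|_J^r\Big)^{1/r},\qquad\text{where }\ \|F\|_J=\sup_J|F|+\int_J|F'| . \tag{3}
$$
To see this, fix $u_0<\dots<u_N$. The $r$-th powers of the increments within a single $J$ add up to at most $(\int_J|F'|)^r$. An increment from $J$ to a different interval $J'$ is at most $\sup_J|F|+\sup_{J'}|F|$, and each interval takes part in at most two such increments. This proves (3).

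Note that $\|F\|_J$ is unchanged by a linear change of variable.

### Step 1. Decomposition

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Take $b(\rho)=\chi(\rho)-\chi(2\rho)$. Then $K=\sum_jk_j$, $A_jf(x,0)=k_j*f(x)$, and
$$H^{(u)}f(x)=\sum_{j\in\mathbb Z}A_jf(x,2^{j\alpha}u).$$
The series converges absolutely and uniformly, since $|A_jf|\lesssim\min(2^j\|\nabla f\|_\infty,\,2^{-jn}\|f\|_1)$. In particular, $H^{(u)}f(x)$ is continuous in $(u,x)$.

By continuity at $u=0$, the variation over $\mathbb R$ is at most the sum of the variations over $u>0$ and $u<0$. Likewise, $N_{2\lambda}$ over $\mathbb R$ is at most the sum of $N_\lambda$ over the two half-lines. Since $H^{(-u)}f=\overline{H^{(u)}\bar f}$, it suffices to consider $u>0$.

Let $\nu(u)$ be the integer with $1\le2^{\nu(u)\alpha}u<2^\alpha$. It is a monotone function of $u$. Write
$$
H^{(u)}f(x)=\sum_{j\le\nu(u)}k_j*f(x)+\sum_{\ell\in\mathbb Z}E_\ell(u), \tag{4}
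$$
where, with $j=\nu(u)+\ell$ and $v=2^{j\alpha}u$,
$$
E_\ell(u)=\begin{cases}A_jf(x,v),&\ell\ge1,\\ A_jf(x,v)-A_jf(x,0),&\ell\le0.\end{cases}
$$
For fixed $\ell$, the intervals $\{u:\nu(u)=j-\ell\}$, $j\in\mathbb Z$, partition $(0,\infty)$. On each of them, $v$ runs through $[2^{\ell\alpha},2^{(\ell+1)\alpha})$.

### Step 2. The terms $E_\ell$

Let $\ell\ge1$, and cut $I_\ell$ into intervals $J$ of length $\simeq1$. On each of them, $\|F\|_J\lesssim\|F\|_{L^r(J)}+\|F'\|_{L^r(J)}$ for every $C^1$ function $F$. Apply this to $F=A_jf(x,\cdot)$ and use (3), summing over $J$ and $j$. Since $r\ge2$, the $\ell^r$ norm in $j$ is at most the $\ell^2$ norm, and so
$$V^r(E_\ell)\lesssim G_\ell f(x)+\widetilde G_\ell f(x).$$

Let $\ell\le0$. On $J=\{u:\nu(u)=j-\ell\}$, the fundamental theorem of calculus and Hölder's inequality give
$$
\|E_\ell\|_J\le2\int_0^{2^{(\ell+1)\alpha}}|\widetilde A_jf(x,v)|\,dv\lesssim2^{\ell\alpha/r'}\|\widetilde A_jf(x,\cdot)\|_{L^r(I_0)} .
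$$
By (3), $V^r(E_\ell)\lesssim2^{\ell\alpha/r'}\widetilde G_0f(x)$.

Proposition 4 now yields
$$
\sum_{\ell\in\mathbb Z}\|V^r(E_\ell)\|_p\lesssim\|f\|_p. \tag{5}
$$

### Step 3. The term without oscillation

As in the proof of Cotlar's inequality, put $\Psi=(1-\chi)K-T\Phi$, where $\chi$ stands for $\chi(|\cdot|)$. This function is smooth, and for $|x|\ge2$,
$$\Psi(x)=\int\big(K(x)-K(x-y)\big)\Phi(y)\,dy.$$
Hence $|\Psi(x)|+|\nabla\Psi(x)|\lesssim(1+|x|)^{-n-1}$. Moreover,
$$
\widehat\Psi(\xi)=\big(1-\widehat\Phi(\xi)\big)\widehat K(\xi)-\int(e^{-it\cdot\xi}-1)\chi(|t|)K(t)\,dt=O(|\xi|),
$$
so $\int\Psi=0$. Thus (LP) applies to $\Psi$.

By the homogeneity of $K$,
$$\sum_{j\le\nu}k_j*f=Tf-\Phi_\nu*Tf-\Psi_\nu*f .$$
By (3), the $r$-variation of $u\mapsto\Psi_{\nu(u)}*f$ is at most $2(\sum_\nu|\Psi_\nu*f|^2)^{1/2}$.

### Step 4. Conclusion

Combining (4), (5), Step 3 and (LP), we obtain
$$
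H^{(u)}f=Tf-\Phi_{\nu(u)}*Tf+D(u),\qquad\|V^r(D)\|_p\lesssim\|f\|_p, \tag{6}
$$
for every admissible $(p,r)$. The first term does not depend on $u$. Since $\nu$ is monotone, the second term is controlled by (L) with $g=Tf$. This proves (a).

For (b), the pair $(p,2)$ is admissible. A jump of a sum of size greater than $\lambda$ forces a jump of size greater than $\lambda/2$ in one of the two summands. So (6) gives
$$
\lambda N_\lambda(H^{(u)}f:u>0)^{1/2}\le\lambda N_{\lambda/2}(\Phi_\nu*Tf:\nu\in\mathbb Z)^{1/2}+2V^2(D).
$$
By (L) and (6), the right side has $L^p$ norm $\lesssim\|f\|_p$, uniformly in $\lambda$. This completes the proof of Theorem 1. ∎

## 5. The condition $r>p'/n$ is necessary

This section is not needed for Theorem 1.

**Proposition 5.** *Let $\alpha>0$, $\Omega\not\equiv0$, $1<p<\infty$ and $1\le r\le p'/n$. Then $V^r(H^{(u)}\Phi:u\in\mathbb R)\notin L^p$.*

*Proof.* Choose an open cone $\Gamma$ on which $|K(x)|\simeq|x|^{-n}$. For $x\in\Gamma$ with $|x|\ge2$, and for $u\ge0$, the mean value theorem gives
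$$
\big|H^{(u)}\Phi(x)-e^{iu|x|^\alpha}K(x)\big|\le C\big(u|x|^{\alpha-1}+|x|^{-1}\big)|K(x)| .
$$
(For $n=1$ and $\alpha=2$, this approximation is also used in [FKL].)

Take $u_a=\pi a|x|^{-\alpha}$ for the integers $0\le a\le c|x|$. If $c$ is small and $|x|$ is large, then $H^{(u_a)}\Phi(x)$ lies within $|K(x)|/2$ of $(-1)^aK(x)$. Consecutive values therefore differ by at least $|K(x)|$. Hence, for all large $x\in\Gamma$,
$$V^r\big(H^{(u)}\Phi(x):u\in\mathbb R\big)\gtrsim|x|^{\frac1r-n}\ge|x|^{-n/p}.$$
The $p$-th power of the right side is not integrable at infinity in $\Gamma$. ∎

## References

[BP] A. Benedek and R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.

[DR] J. Duoandikoetxea and J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986), 541–561.

[FKL] A. Fragkos, B. Krause and M. Lacey, *Endpoint estimates for Stein's purely quadratic Carleson operator*, arXiv:2609.04101.

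[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[GRY] S. Guo, J. Roos and P.-L. Yung, *Sharp variation-norm estimates for oscillatory integrals related to Carleson's theorem*, Anal. PDE 13 (2020), 1457–1500; arXiv:1710.10988.

[JSW] R. L. Jones, A. Seeger and J. Wright, *Strong variational and jump inequalities in harmonic analysis*, Trans. Amer. Math. Soc. 360 (2008), 6711–6742.

[KS] M. Kaneko and G. Sunouchi, *On the Littlewood–Paley and Marcinkiewicz functions in higher dimensions*, Tôhoku Math. J. 37 (1985), 343–365.

[LRS] S. Lee, K. M. Rogers and A. Seeger, *Improved bounds for Stein's square functions*, Proc. Lond. Math. Soc. 104 (2012), 1198–1234.

[Se] A. Seeger, *Some inequalities for singular convolution operators in $L^p$-spaces*, Trans. Amer. Math. Soc. 308 (1988), 259–272.

[St] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton Univ. Press, 1993.

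[SW] E. M. Stein and S. Wainger, *Oscillatory integrals related to Carleson's theorem*, Math. Res. Lett. 8 (2001), 789–800.

[W] R. Wan, *Sharp variational estimates of Stein–Wainger type operators*, arXiv:2401.03618.
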